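\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Unramified extensions with prescribed composition factors]{Unramified extensions of quadratic number fields with alternating and symplectic composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

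\begin{abstract}
Let $G$ be any finite group whose composition factors are among the groups $A_n$ ($n\ge5$, $n\equiv 0,1 \bmod 4$) and $Sp_{2g}(2)$ ($g\ge 3$). We show that a positive proportion of real, and of imaginary, quadratic fields have an everywhere unramified Galois extension with group $G$. This is deduced from a theorem which solves embedding problems with such a kernel while keeping all ramification indices at most $2$. We also obtain unramified $2.A_n$-extensions of $\gg X/\sqrt{\log X}$ quadratic fields of either signature and absolute discriminant up to $X$, for every $n\equiv 5\bmod 8$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Our subject is the following well-known problem. Throughout, ``everywhere unramified'' includes the archimedean primes.

\begin{conjecture}\label{conj}
Every finite group is the Galois group of an everywhere unramified extension of infinitely many quadratic number fields.
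\end{conjecture}

The expected frequency of such extensions is described by the nonabelian Cohen--Lenstra heuristics of Wood \cite{Wood}. Among nonsolvable groups, the classical cases are $S_n$ and $A_n$ (\cite{Yam}, \cite{Ked}; see \cite{Bha} for counting results when $n\le 5$). K\"onig settled the groups $SL_2(7)$ and $SL_2(5)$ in \cite{K21} and \cite{K22}, and later $SL_2(9)$ and the double covers $2.A_n$ for an infinite set of $n$ of density zero \cite{K25}. In these three papers the quadratic fields come from values of polynomials, and so form sparse families.

For groups generated by involutions one expects much more. Call a finite Galois extension of $\qq$ \emph{admissible} if it is totally real, unramified at $2$, and has all ramification indices at most $2$. By Abhyankar's lemma, a single admissible $G$-extension provides unramified $G$-extensions of a positive proportion of quadratic fields. K\"onig, Neftin and Sonn \cite[Question 2]{KNS} asked in particular whether every group generated by involutions has a tame realization over $\qq$ with inertia groups of order at most $2$, and they observed that a positive answer would imply Conjecture~\ref{conj} for all finite groups. Their paper and \cite{KRS} give such realizations for the simple groups $A_5$, $PSL_2(7)$, $PSL_2(11)$, $PSL_3(3)$, $M_{11}$ and $Sp_6(2)$. From these, \cite{KNS} forms direct products and wreath products with symmetric groups.

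We treat two infinite families of simple groups, together with \emph{all} groups composed of them. Let
\[
\mathcal T=\{A_n : n\ge 5,\ n\equiv 0,1 \bmod 4\}\ \cup\ \{Sp_{2g}(2): g\ge 3\}.
\]
Recall that a chief factor $N/M$ of $G$ is \emph{complemented} if it has a complement in $G/M$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group all of whose composition factors lie in $\mathcal T$. More generally, let $G$ have a chief series in which every factor is either a power of a group in $\mathcal T$ or a complemented $2$-group. Then the following hold.
\begin{itemize}
\item[a)] For every finite set $S$ of primes, there is an admissible $G$-extension of $\qq$ unramified at $S$.
\item[b)] A positive proportion of real quadratic fields, and a positive proportion of imaginary quadratic fields, have an everywhere unramified Galois extension with group $G$.
\end{itemize}
\end{theorem}

The theorem does not follow formally from the case of simple groups. A chief factor $A_n^r$ of $G$ comes with an outer action of the quotient above it. To realize this action, one needs a degree-$n$ extension of a \emph{prescribed} number field with a \emph{prescribed} discriminant class. Without conditions on ramification, this is achieved by Matzat's theory of GAR-realizations \cite[Chapter IV]{MM}, whose group-theoretical reduction we use. Our strong version of Theorem~\ref{thm:main}, Theorem~\ref{thm:embed}, is an analog of Matzat's embedding theorem within the class of admissible extensions.

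Some condition on the abelian chief factors is necessary in a), since $SL_2(5)\cong 2.A_5$ is not generated by involutions. For this group and infinitely many other double covers, we miss a positive proportion only by a factor $\sqrt{\log X}$.

\begin{theorem}\label{thm:cover}
Let $n\equiv 5 \bmod 8$, and let $S$ be a finite set of primes. There are $\gg X/\sqrt{\log X}$ real, and $\gg X/\sqrt{\log X}$ imaginary, quadratic fields of absolute discriminant at most $X$ which are unramified at $S$ and have an everywhere unramified Galois extension with group $2.A_n$.
\end{theorem}

The case $n=5$ strengthens the main theorem of \cite{K22}. The possibility of avoiding a given finite set of primes was left open for the fields constructed there (\cite[Section 3.2]{K22}). No machine computation is used in this paper. We do not obtain the alternating groups of degree $n\equiv 2,3\bmod 4$; the appendix explains where the method stops.

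\section{Prerequisites}

We write $G_F$ for the absolute Galois group of a field $F$. For a $p$-adic field $k$, let $k^{\ur}$ be its maximal unramified extension. If $p$ is odd, let $k^{(2)}$ be the unique quadratic extension of $k^{\ur}$. It contains every extension of $k$ of ramification index at most $2$.

\subsection{Specializations of function field extensions}

Let $F$ be a number field and $\mathcal N/F(u)$ a finite Galois extension. Denote its field of constants by $F'$, and put $T=\Gal(\mathcal N/F'(u))$. A non-branch point $u_0\in F$ yields a residue extension $\mathcal N_{u_0}/F$ and a homomorphism $G_F\to\Gal(\mathcal N/F(u))$, defined up to conjugacy. The same goes for points over a completion $F_\p$. We need three standard facts.

\begin{itemize}
\item[(S1)] (Krasner's lemma.) The specialization at $u_0\in F_\p$ is locally constant in $u_0$. Likewise, the \'etale algebra defined by a separable monic polynomial over a local field is locally constant in the coefficients.
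\item[(S2)] (Beckmann \cite[Prop.\ 4.2]{Beck}, applied over $F'$.) For all $\p$ outside a finite \emph{exceptional set} depending only on $\mathcal N/F(u)$, the following holds. If $u_0$ meets no branch point modulo $\p$, then $\p$ is unramified in $\mathcal N_{u_0}$. If $u_0$ meets a branch point with multiplicity $\nu$, and $\iota$ generates an inertia group at that point, then the inertia group at $\p$ is conjugate to $\langle\iota^\nu\rangle$.
\item[(S3)] (A consequence of the Weil bounds; see \cite{DG}.) If $\p$ splits completely in $F'$ and has large enough norm, then every conjugacy class of $T$ is the Frobenius class of an unramified specialization over $F_\p$.
\end{itemize}

One rational branch point can always be ignored. The next lemma is the argument of \cite[Section 4]{KNS}, with the archimedean places included.

\begin{lemma}\label{lem:spec}
Assume that $\mathcal N/F(u)$ has ramification index at most $2$ at all points $u\neq\infty$. Let $\mathcal S$ be a finite set of places containing the archimedean and the exceptional ones, and let $u_\p\in F_\p$ be a non-branch point for each $\p\in\mathcal S$. Then there is $u_0\in F$, arbitrarily close to all the $u_\p$, such that $\mathcal N_{u_0}/F$ has ramification index at most $2$ outside $\mathcal S$, and is unramified at those $\p\notin\mathcal S$ at which $u_0$ is not integral.
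\end{lemma}

\begin{proof}
Let $e$ be the ramification index at $\infty$, and let $q$ be a prime number lying below no element of $\mathcal S$. For $j\ge 1$, consider those $u_0\in F$ which lie in given small discs around the $u_\p$ for finite $\p\in\mathcal S$, satisfy $q^{ej}u_0\equiv 1\bmod q$, and are integral at all remaining primes. By the Chinese remainder theorem they form a coset of $q^{1-ej}\mathfrak a$, where the fractional ideal $\mathfrak a$ is independent of $j$. For large $j$, this coset meets any given nonempty open subset of $F\otimes\rr$. At the primes above $q$, such a $u_0$ meets $\infty$ with multiplicity divisible by $e$. Now apply (S2).
\end{proof}

\subsection{Embedding problems}\label{sec:emb}

Let $N=T^r$ be a minimal normal subgroup of a finite group $G$, with $T$ nonabelian simple. Since $N$ has trivial center,
\begin{equation}\label{eq:fibre}
G\cong \Aut(N)\times_{\Out(N)}G/N,\qquad \Aut(N)=\Aut(T)\wr S_r,\qquad \Out(N)=\Out(T)\wr S_r .
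\end{equation}
Let $L/\qq$ be Galois with group $G/N$. The group $G_\qq$ then permutes the $r$ factors transitively. The stabilizer of the first factor is $G_F$ for a subfield $F\subseteq L$ of degree $r$, and its outer action on that factor is a homomorphism $\chi:G_F\to\Out(T)$.

For any finite group $B$, induction identifies the conjugacy classes of homomorphisms $G_F\to B$ with the $B^r$-conjugacy classes of homomorphisms $G_\qq\to B\wr S_r$ lifting the given permutation action (Shapiro's lemma). This is functorial in $B$. By \eqref{eq:fibre}, every lift $\varphi:G_F\to\Aut(T)$ of $\chi$ therefore gives a lift
\[
\rho:G_\qq\to G
\]
of $G_\qq\to G/N$. The fixed field of $\ker\rho$ is the compositum of $L$ with all conjugates of the fixed field of $\ker\varphi$. If a prime $\ell$ splits completely in $L$ and is unramified for $\rho$, then its Frobenius lies in $N$. Its $r$ components are, up to automorphisms of $T$, the Frobenius elements of $\varphi$ at the $r$ primes of $F$ above $\ell$.

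For central kernels we use the following consequence of \cite[Prop.\ 2.1.7]{Serre}.

\begin{proposition}\label{prop:central}
Let $\Gamma$ be a central extension of a finite group $\Gamma_0$ by $C_2$. Let $G_\qq\to\Gamma_0$ be a homomorphism under which the class of $\Gamma$ pulls back to zero in $H^2(G_\qq,\ff_2)=\mathrm{Br}(\qq)[2]$. Then there is a lift $G_\qq\to\Gamma$ which is ramified at no additional finite prime.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary considerations}

For $T=A_n\in\mathcal T$ we have $\Aut(T)=S_n$, so the character $\chi$ above belongs to some $d\in F^\times$. For $T=Sp_{2g}(2)\in\mathcal T$ we have $\Aut(T)=T$, and we put $d=1$. The lift $\varphi$ has to meet two local requirements. Where $L$ is already ramified, it must add no ramification. Elsewhere it may ramify with index $2$.

Accordingly, let $F$ be a totally real number field, let $d\in F^\times$ be totally positive, and let $\Sigma$ be a finite set of finite primes of $F$ containing those above $2$. Put
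\[
\Omega_\p=\begin{cases}\rr & \text{if $\p$ is real},\\
F_\p^{\ur}(\sqrt d) & \text{if } \p\in\Sigma,\\
F_\p^{(2)} & \text{otherwise}.\end{cases}
\]
Enlarging $\Sigma$ can only make these fields smaller.

\begin{definition}
A \emph{good family} for $(T,F,d,\Sigma)$ is a Galois extension $\mathcal N/F(u)$, with group between $T$ and $\Aut(T)$, such that:
\begin{itemize}
\item[1)] the fixed field of $T$ is $F(\sqrt d)(u)$, and $F(\sqrt d)$ is the field of constants of $\mathcal N$;
\item[2)] the ramification index at every point $u\ne\infty$ is at most $2$;
\item[3)] for every place $\p$ of $F$, some non-branch point $u_\p\in F_\p$ has residue extension contained in $\Omega_\p$.
\end{itemize}
\end{definition}

Most of the work lies in 3), which must hold also at the primes of bad reduction.

\subsection{Alternating groups}

Let $A_n\in\mathcal T$, and write
\[
n=m+k,\qquad m\equiv 3\bmod 4,\qquad k\in\{1,2\}.
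\]

\begin{proposition}\label{prop:alt}
If $k=2$, assume that $F(\sqrt d)/F$ is unramified at the primes dividing $m$. Then there is a good family for $(A_n,F,d,\Sigma)$.
\end{proposition}

We use a deformation of the Chebyshev polynomials which is familiar from approximation theory (the Chebyshev--Markov rational functions). Define $C_j\in\zz[X]$ by $C_j(z+z^{-1})=z^j+z^{-j}$; in this subsection the symbol always has this meaning. Put $h=bX+1+b^2$ and
\[
f_b(t,X)=\sum_{j=0}^{2k}\binom{2k}{j}b^jC_{n-j}(X)-t\,h^k,\qquad
\psi(z)=z^m\Big(\frac{z+b}{1+bz}\Big)^k .
\]
The polynomial $f_b$ is monic of degree $n$ in $X$. For $X=z+z^{-1}$ we have $h=(z+b)(1+bz)/z$, and hence
\begin{equation}\label{eq:psi}
f_b(t,z+z^{-1})=h^k\big(\psi(z)+\psi(z)^{-1}-t\big).
\end{equation}
Put also
\[
P_{b,\tau}(z)=z^m(z+b)^k-\tau(1+bz)^k,\qquad P_b=P_{b,1}.
\]
Since $\psi(z^{-1})=\psi(z)^{-1}$, equation \eqref{eq:psi} gives
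\begin{equation}\label{eq:P}
f_b(\tau+\tau^{-1},z+z^{-1})=-\tau^{-1}P_{b,\tau}(z)P_{b,\tau}(z^{-1}).
\end{equation}
Thus for $b,\tau\neq\pm1$, the map $z\mapsto z+z^{-1}$ is a bijection from the roots of $P_{b,\tau}$ to those of $f_b(\tau+\tau^{-1},X)$. We note too that $z^nP_b(z^{-1})=-P_b(z)$.

We will twice use the following observation.
\begin{equation}\label{eq:prim}
\text{A transitive subgroup of $S_n$ containing an $m$-cycle is primitive.}
\end{equation}
Indeed, as $m>n/2$, the support of the cycle is not contained in a proper block. It is then a union of blocks, and $\gcd(m,n)=1$.

For $b\ne0,\pm1$ we have $z\psi'/\psi=m+k(1-b^2)/h$. Apart from its zeros and poles, $\psi$ therefore has just two critical points $c^{\pm1}$, given by $h=k(b^2-1)/m$. The number $v=\psi(c)+\psi(c)^{-1}$ is a rational function of $b$. It is not constant, because one of the values $\psi(c^{\pm 1})$ tends to $0$ as $b\to0$. Call $b$ \emph{general} if $b\neq0,\pm1$ and $v\neq\pm2$. This excludes only finitely many $b$. For general $b$, the polynomial $P_b$ is separable.

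\begin{lemma}\label{lem:geom}
Let $b$ be general. Then $f_b(t,X)$ has geometric Galois group $S_n$ over the $t$-line. Its branch points are $\infty$, $v$, $2$ and $-2$. The corresponding inertia groups are generated by an element of cycle type $(m,k)$, a transposition, a product of $\lfloor (n-1)/2\rfloor$ disjoint transpositions, and a product of $\lfloor n/2\rfloor$ disjoint transpositions. Moreover, there are $\kappa,\lambda\in\zz[b]$ such that the discriminant of $f_b$ is, identically in $b$ and $t$,
\begin{equation}\label{eq:disc}
\Delta=(t-2)^{\lfloor (n-1)/2\rfloor}(t+2)^{\lfloor n/2\rfloor}\big(\kappa(b)t-\lambda(b)\big).
\end{equation}
For general $b$ one has $\kappa(b)\ne0$ and $v=\lambda(b)/\kappa(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the cover $X\mapsto t$ is the quotient of $\psi$ by inversion on source and target. The function $\psi$ is unramified over $\pm1$. Over $t=\pm2$, each pair $z\neq z^{-1}$ in $\psi^{-1}(\pm1)$ thus gives a point of ramification index $2$, while $z=\pm1$ give unramified points. As $\psi(1)=1$ and $\psi(-1)=(-1)^n$, the ramification is as stated. The Galois group is primitive by \eqref{eq:prim} and contains a transposition, so it is $S_n$.

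The affine curve $f_b=0$ is smooth. Hence the order of vanishing of $\Delta$ at a finite branch point is the number of transpositions there. This gives \eqref{eq:disc} for general $b$. Division by the monic factor in $\zz[b][t]$ then gives it identically.
\end{proof}

For $b=0$ we have $f_0=C_n-t$, and therefore
\begin{equation}\label{eq:b0}
\kappa(0)=0,\qquad \lambda(0)=\pm n^n .
\end{equation}
For real $b$ with $|b|<1$, the function $\psi$ maps the unit circle to itself with winding number $n$. By \eqref{eq:P}, it follows that
\begin{equation}\label{eq:real}
f_b(t,X)\text{ has $n$ distinct real roots whenever } -1<b<1,\ -2<t<2 .
\end{equation}

The next lemma describes the local behavior of $P_b$.

\begin{lemma}\label{lem:P}
Let $\p$ be a finite prime of $F$, with valuation $\nu$, and let $b\in F_\p$.
\begin{itemize}
\item[a)] Let $k=2$ and $\p\mid m$. If $b$ is integral and $b^2\not\equiv 1 \bmod \p$, then the discriminant of $P_b$ is congruent to $(2(1-b^2))^n$ modulo $\p$.
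\item[b)] Let $k=2$, $\p\nmid 2(m-2)$ and $\nu(b)<0$. Then
\[
F_\p[z]/(P_b)\cong F_\p[z]/(z^{m-2}-1)\times \big(F_\p[z]/(z^2+b)\big)^2 .
\]
In particular, the discriminant of $P_b$ is $m-2$ up to squares.
\item[c)] Let $k=1$ and $\p\nmid n(n-1)(n-2)$. Then $P_b$ splits over $F_\p^{(2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We work in the algebraic closure of the residue field. There $P_b'=2z^m(z+b)-2b(1+bz)$. A root $\theta$ of $P_b$ is different from $-b$, and substituting $\theta^m=(1+b\theta)^2/(\theta+b)^2$ gives
\[
P_b'(\theta)=2(1-b^2)\,\theta\,\frac{\theta^{-1}+b}{\theta+b}.
\]
The roots are permuted by inversion and have product $1$. Multiplying over all roots proves the claim, since $n\equiv1\bmod 4$.

b) We have $b^{-2}P_b\equiv z^2(z^{m-2}-1)\bmod\p$. By Hensel's lemma this accounts for the first factor. Let $\epsilon^2=-b^{2-m}$, so that $\nu(\epsilon)>0$ and $F_\p(\epsilon)=F_\p(\sqrt{-b})$. The substitution $z=-(1+\epsilon Y)/b$ turns $P_b(z)=0$ into
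\[
Y^2=(1+\epsilon Y)^m\big(1-b^{-2}(1+\epsilon Y)\big)^2 ,
\]
which reduces to $Y^2=1$. This yields two roots $z\in F_\p(\epsilon)$ of positive valuation. If $\epsilon\notin F_\p$, they are interchanged by $\epsilon\mapsto-\epsilon$. Their inverses are the two remaining roots. Finally, $z^{m-2}-1$ has discriminant $(m-2)^{m-2}$, as $m-2\equiv 1\bmod 4$.

c) Here $P_b=z^n+bz^{n-1}-bz-1$. If $\nu(b)<0$, then $b^{-1}P_b\equiv z^{n-1}-z$ has $n-1$ simple roots, so $P_b$ splits over $F_\p^{\ur}$. Now let $b$ be integral. Since
\[
P_b''=(n-1)z^{n-3}\big(nz+(n-2)b\big)
\]
and $P_b(0)=-1$, the reduction of $P_b$ has no root of multiplicity $\ge4$, and at most one of multiplicity $3$. Being unique, a triple root is fixed by inversion and so equals $\pm1$. But $z^2-1$ divides $P_b$. Hence all roots of the reduction of $P_b/(z^2-1)$ have multiplicity at most $2$. By Hensel's lemma, $P_b$ is a product of linear and quadratic factors over $F_\p^{\ur}$.
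\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
We take for $\mathcal N$ the splitting field of $f_b(t(u),X)$, for a general $b\in F$ and a suitable $t(u)\in F(u)$. The parameter $b$ will be subject to nonempty open conditions at finitely many places, and these can be met by weak approximation.

\smallskip
\emph{Case 1: $k=2$.} By \eqref{eq:disc}, $\Delta$ equals $\kappa(b)(t-v)$ up to squares. Put
\begin{equation}\label{eq:todd}
t(u)=v+\kappa(b)\,d\,u^2 .
\end{equation}
The discriminant becomes $d$ up to squares, and the geometric Galois group becomes $A_n$. The finite branch points are the four roots of $t(u)^2-4$, and they have index $2$. This gives 1) and 2).

For 3) it suffices to find $t\in F_\p$ such that $f_b(t,X)$ is separable, splits over $\Omega_\p$, and has discriminant in $dF_\p^{\times2}$. Such a $t$ is automatically of the form $t(u_\p)$.

\emph{i) $\p$ real.} Require $|b|<1$, and take $|t|<2$. The claim follows from \eqref{eq:real}, since $d>0$.

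\emph{ii) $\p\mid m$.} By assumption, $d$ lies in one of the two square classes of units. We claim that there is $b\in F_\p$ for which $P_b$ is separable, splits over $F_\p^{\ur}$, and has discriminant in $dF_\p^{\times 2}$. If the residue field has more than three elements, then $1-b^2$ takes both square and nonsquare nonzero values there, and Lemma~\ref{lem:P}a) applies. If the residue field is $\ff_3$, then $b=0$ gives the class of $2$. By Lemma~\ref{lem:P}b), an element $b$ of valuation $-2$ gives the class of $m-2\equiv1$. This proves the claim.

The property just obtained is open in $b$, and we impose it on the global parameter. Take $t=\tau+\tau^{-1}$, with $\tau\in F_\p\setminus\{1\}$ close to $1$. By \eqref{eq:P} and (S1), the polynomials $f_b(t,X)$, $P_{b,\tau}$ and $P_b$ define the same \'etale algebra, as required.

\emph{iii) $\p$ finite, $\p\nmid m$.} No condition on $b$ is needed. Take $t=w^m/b^2$, where $w\in\kappa(b)dF_\p^{\times2}$ has large absolute value. As $m$ is odd, $\kappa(b)(t-v)$ lies in $dF_\p^{\times2}$. Moreover,
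\[
w^{-n}f_b(t,wX)\longrightarrow X^2(X^m-1)\qquad\text{as } w\to\infty .
\]
By Hensel's lemma, $f_b(t,X)$ is the product of a quadratic polynomial and a polynomial which splits over $F_\p^{\ur}$. Over $F_\p^{\ur}$, the quadratic factor must then have discriminant $d$ up to squares. So $f_b(t,X)$ splits over $F_\p^{\ur}(\sqrt d)\subseteq\Omega_\p$. This argument includes the primes above $2$.

\smallskip
\emph{Case 2: $k=1$.} Now $\Delta$ equals $\kappa(b)(t-2)(t-v)$ up to squares. Put
\[
\delta=\kappa(b)d,\qquad s=\frac{1+u\sqrt\delta}{1-u\sqrt\delta},\qquad
t(u)=2+\frac{2-v}{4}\,(s^m+s^{-m}-2)\in F(u).
\]
Then
\[
(t(u)-2)(t(u)-v)=\Big(\frac{2-v}{4}\Big)^2(s^m-s^{-m})^2\in\delta\,F(u)^{\times2},
\]
so the discriminant is again $d$ up to squares. The field $\overline F(s^m)$ is the quadratic extension $\overline F(t)(\sqrt\Delta)$, and over it the Galois group is $A_n$. Since $A_n$ is perfect, this remains so over the cyclic extension $\overline F(s)=\overline F(u)$. Both poles of $t(u)$ have order $m$, so by Abhyankar's lemma they are not branch points. This gives 1) and 2). For 3), enlarge $\Sigma$ to contain the primes dividing $n(n-1)(n-2)$.

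\emph{i) $\p$ real.} Require $|b|<1$, and take $u\neq0$ small, so that $t(u)$ is close to $2$. The polynomial $\Delta$ changes sign at $t=2$, and it is positive on $(-2,2)$ by \eqref{eq:real}. As $d>0$, we must have $t(u)<2$. So all roots are real.

\emph{ii) $\p\mid m$.} Require $b\equiv0\bmod\p$, take $u\ne0$ small, and write $t(u)=\tau+\tau^{-1}$. By \eqref{eq:disc} and \eqref{eq:b0}, the discriminant is a unit times an odd power of $t(u)-2$. Hence $t(u)^2-4$ and $d$ have valuations of the same parity, and $\tau\in F_\p^{\ur}(\sqrt d)$. The polynomial $P_{b,\tau}$ has the separable reduction $z^n-1$, so it splits over that field. By \eqref{eq:P}, so does $f_b(t(u),X)$.

\emph{iii) $\p\in\Sigma$, $\p\nmid m$.} Consider first the degenerate value $b=1$. We have $f_1=(X+2)(C_m(X)-t)$, with discriminant
\[
-m^m(t+2)^2(t^2-4)^{(m-1)/2}.
\]
Thus $\kappa(1)=-m^m$, and the function $v=\lambda/\kappa$ is regular at $b=1$ with value $-2$. The formula for $t(u)$ therefore makes sense at $b=1$, where it reads $t(u)=s^m+s^{-m}$. The roots of $f_1(t(u),X)$ are
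\[
-2\qquad\text{and}\qquad \zeta s+(\zeta s)^{-1}\quad(\zeta^m=1).
\]
Fix $u_\p\in F_\p$ for which these are finite and distinct. They lie in $F_\p(\mu_m,\sqrt{-md})$. Since $m\equiv3\bmod4$, we have $\sqrt{-m}\in\qq(\mu_m)$, so this field is contained in $F_\p^{\ur}(\sqrt d)$. The coefficients of $f_b(t(u_\p),X)$ are continuous in $b$ at $b=1$. By (S1), the point $u_\p$ has the required property for all $b$ sufficiently close to $1$, and we impose this condition on $b$.

\emph{iv) $\p$ finite, $\p\notin\Sigma$.} No condition on $b$ is needed. By Lemma~\ref{lem:P}c), some finite extension of $F_\p$ inside $F_\p^{(2)}$ splits the separable polynomial $P_b$ and contains all quadratic extensions of $F_\p$. For small $u\ne0$ we have $t(u)=\tau+\tau^{-1}$, with $\tau$ in this extension and close to $1$. By (S1) and \eqref{eq:P}, the same extension splits $f_b(t(u),X)$.
\end{proof}

\subsection{Symplectic groups}

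\begin{proposition}\label{prop:sp}
Let $g\ge3$. There is a $\qq$-regular $Sp_{2g}(2)$-extension of $\qq(u)$ with all ramification indices at most $2$ which has a totally real specialization and, for each prime $p$, a specialization unramified at $p$. Its base change to $F$ is thus a good family for $(Sp_{2g}(2),F,1,\Sigma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A linear system with full monodromy.} Let $a=\lfloor g/2\rfloor+1$ and $a'=\lceil g/2\rceil+1$. Consider binary cubic forms whose coefficients are forms on $\pp^1$ of degrees $2a-a'$, $a$, $a'$ and $2a'-a$. They define a complete linear system $\Lambda$ of curves of genus $g$ on the ruled surface $\pp(\mathcal O(a)\oplus\mathcal O(a'))$. It is ample, since the four degrees are positive. Over any field of characteristic $0$, its smooth members are the smooth triple covers of $\pp^1$ of genus $g$ with balanced Tschirnhausen bundle, and balancedness is a nonempty open condition on such covers \cite{Mir}.

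For an ample complete linear system on a smooth toric surface, Cr\'etois and Lang \cite[Theorem 1]{CL} showed that the monodromy is the full mapping class group, provided that the curves are not hyperelliptic and the adjoint bundle has no nontrivial root. A triple cover of $\pp^1$ of genus at least $3$ is not hyperelliptic, and our adjoint bundle has degree $1$ on the fibers of the ruling. Hence the geometric monodromy group of $\Lambda$ on the $2$-torsion $J[2]$ of the Jacobian is $Sp_{2g}(2)$.

\emph{Step 2: Over every completion $K$ of $\qq$, some smooth member of $\Lambda$ has $K$-rational $J[2]$.} Let $\mathcal H$ be the Hurwitz scheme of simply branched triple covers of $\pp^1$ of genus $g$. It is a smooth, geometrically irreducible fine moduli space over $\qq$ \cite{Ful}. Let $\mathcal H'\to\mathcal H$ be the finite \'etale cover parameterizing bases of $J[2]$.

The Jacobian of the hyperelliptic curve $y^2=\prod_{i=1}^{2g+2}(x-i)$ has all its $2$-torsion rational. Glue a copy of the $x$-line to one of the two rational points at infinity. The result is a nodal triple cover of the $x$-line. In terms of $\xi=1/x$, it is given near the node by $\eta^2=\xi^2$. Deform this to $\eta^2=\xi^2-\epsilon$, and deform the cover trivially away from $\xi=0$. Formal patching yields a triple cover over $\qq[[\epsilon]]$ whose generic fiber is smooth of genus $g$ and simply branched. The special fiber is of compact type. So the relative Jacobian is an abelian scheme, and its $2$-torsion is constant by Hensel's lemma.

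It follows that $\mathcal H'$ has a point over $K((\epsilon))$. As $K$ is existentially closed in $K((\epsilon))$ \cite[Prop.\ 1.1]{Pop}, it has a point over $K$. The image of $\mathcal H'(K)$ in $\mathcal H(K)$ is then nonempty and open, hence Zariski dense. In particular it contains a balanced cover.

\emph{Step 3: Choice of a pencil.} Fix a smooth member $Y_0\in\Lambda(\qq)$, and let $S_0$ be the set of primes ramified in the $2$-division field of its Jacobian. By Step 2 and weak approximation, there is a Zariski dense set of smooth members $Y_1\in\Lambda(\qq)$ whose $2$-division field is totally real and totally split at $S_0$. Choose $Y_1$ so that the line through $Y_0$ and $Y_1$ is transversal to the discriminant hypersurface. By Zariski's theorem, this pencil still has geometric monodromy group $Sp_{2g}(2)$ on $J[2]$. The arithmetic monodromy group preserves the Weil pairing and so is the same. By the Picard--Lefschetz formula, the inertia groups are generated by transvections, which have order $2$. Finally, each prime is unramified in the specialization at $Y_0$ or in the one at $Y_1$.
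\end{proof}

\subsection{A strong version of Theorem \ref{thm:main}}

In the following theorem the quotient $G/N$ is arbitrary.

\begin{theorem}\label{thm:embed}
Let $N$ be a normal subgroup of a finite group $G$, with all composition factors in $\mathcal T$. Let $L/\qq$ be an admissible $G/N$-extension unramified at the prime divisors of $|N|$, and let $S$ be a finite set of primes. Then the embedding problem given by $G\to G/N=\Gal(L/\qq)$ has a proper solution whose field $M$ is admissible, and such that $M/L$ is unramified above $S$.
\end{theorem}

\begin{proof}
Enlarge $S$ to contain $2$, the prime divisors of $|N|$ and the primes ramified in $L$. By induction on $|N|$, we may assume that $N=T^r$ is a minimal normal subgroup. Let $F$ and $\chi$ be as in Section~\ref{sec:emb}, and let $d$ correspond to $\chi$. Since $F(\sqrt d)\subseteq L$, the field $F$ is totally real, $d$ is totally positive, and the hypothesis of Proposition~\ref{prop:alt} holds. Let $\Sigma$ be the set of primes of $F$ above $S$. By Propositions~\ref{prop:alt} and~\ref{prop:sp}, there is a good family $\mathcal N$ for $(T,F,d,\Sigma)$.

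\emph{Step 1: Choice of a specialization.} Let $\mathcal S_0$ consist of $\Sigma$, the real places and the exceptional primes of $\mathcal N$. At each $\p\in\mathcal S_0$, take the point $u_\p$ provided by 3). Next, for each $\Aut(T)$-conjugacy class $\mathcal C$ in $T$, choose a different large prime $\ell_{\mathcal C}$ which splits completely in $L$. Using (S3), prescribe an unramified specialization with Frobenius in $\mathcal C$ at one prime of $F$ above $\ell_{\mathcal C}$, and the trivial specialization at all the others. Apply Lemma~\ref{lem:spec} to all these local points. The resulting specialization $\varphi:G_F\to\Aut(T)$ lifts $\chi$, by 1). Let $\rho:G_\qq\to G$ be the associated lift, and let $M$ be the fixed field of its kernel.

\emph{Step 2: Ramification.} At every place $\p$ of $F$, the completion of $\mathcal N_{u_0}$ lies in $\Omega_\p$. In particular $M$ is totally real. Let $\ell$ be a prime number, and fix an embedding $\overline\qq\to\overline{\qq}_\ell$. If $\ell\in S$, then every conjugate of $\mathcal N_{u_0}$ lies in $L\qq_\ell^{\ur}$, because $L$ contains every conjugate of $F(\sqrt d)$. So $M/L$ is unramified above $\ell$. If $\ell\notin S$, then $\ell$ is odd and unramified in $L$, and every conjugate of $\mathcal N_{u_0}$ lies in $\qq_\ell^{(2)}$. Hence $M$ is admissible.

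\emph{Step 3: Surjectivity.} The image $G_0$ of $\rho$ maps onto $G/N$, so it permutes the factors of $N$ transitively. The Frobenius at $\ell_{\mathcal C}$ is an element of $G_0\cap N$ with one component in $\mathcal C$ and all others trivial. Therefore the intersection $U$ of $G_0$ with the first factor meets every class $\mathcal C$.

If $T=Sp_{2g}(2)$, then $U$ meets all conjugacy classes of $T$, so $U=T$ by Jordan's lemma. If $T=A_n$, then $U$ contains elements of every even cycle type. It is transitive, as one sees from the type $(n)$ for odd $n$, and from the types $(n-1,1)$ and $(n-2,2)$ for even $n$. It is then primitive by \eqref{eq:prim}. Since it contains a $3$-cycle, $U=A_n$. In both cases $N\le G_0$, and so $G_0=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) We may assume that $S$ contains $2$ and the prime divisors of $|G|$. Let $N$ be the smallest nontrivial term of the chief series. By induction, there is an admissible extension $L/\qq$ with group $H=G/N$ which is unramified at $S$. If $N$ is nonabelian, apply Theorem~\ref{thm:embed}.

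Otherwise $G=N\rtimes H$ for an irreducible $\ff_2[H]$-module $N$, so $G$ is a quotient of the regular wreath product $C_2\wr H$. Let $R$ be the product of the primes in $S$ and the primes ramified in $L$. Choose a prime $q\nmid R$ which splits completely in the narrow ray class field of $L$ modulo $8R$. A prime of $L$ above $q$ is then generated by a totally positive element $\pi\equiv 1\bmod 8R$. The conjugates of $\pi$ generate distinct prime ideals. Adjoining their square roots to $L$ thus gives a totally real extension of $\qq$ with group $C_2\wr H$. The primes of $L$ dividing $R$ split completely in it. The only new ramified prime is $q$, and it has index $2$. The subfield with group $G$ is as required.

b) Let $L$ be as in a). Let $K\not\subseteq L$ be a quadratic field which is ramified at all primes ramified in $L$. These fields have positive density among the real and among the imaginary quadratic fields. The extension $LK/K$ has group $G$. It is unramified at the finite primes by Abhyankar's lemma, and at the infinite ones because $L$ is totally real.
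\end{proof}

\section{Proof of Theorem \ref{thm:cover}}

In \cite{K22} and \cite{K25} the unramified extension has group $2.S_n$ over $\qq$, so each $S_n$-field serves just one quadratic field. We use instead a central product of $2.A_n$ with the dihedral group of order $8$, and then a single $A_n$-field serves all our quadratic fields. Central products play a similar role in Lemmermeyer's work on unramified quaternion extensions \cite{Lem}.

Let $n\equiv5\bmod 8$. Recall that a product of $2j$ disjoint transpositions lifts to an element of order $4$ in $2.A_n$ exactly when $j$ is odd. For an odd prime $\ell$, put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

\begin{lemma}\label{lem:L}
There is an admissible $A_n$-extension $L/\qq$, unramified at $S$, with the following properties. The generator of each nontrivial inertia group lifts to an element of order $4$ in $2.A_n$, and the product $D_0=\prod\ell^*$ over the ramified primes is positive.
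\end{lemma}

\begin{proof}
Use the family \eqref{eq:todd} with $F=\qq$ and $d=1$. Choose a prime $\ell_0\notin S$, not dividing $m$, with $\ell_0\equiv3\bmod4$ and $\ell_0\equiv1\bmod (m-2)$. Require in addition that $b$ has $\ell_0$-adic valuation $-1$, and at $\ell_0$ take $t=\tau+\tau^{-1}$ with $\tau\in\qq_{\ell_0}\setminus\{1\}$ close to $1$. By Lemma~\ref{lem:P}b), the discriminant of $f_b(t,X)$ is a square, so $t$ is a value of $t(u)$. By the same lemma, inertia acts as a double transposition.

Let $\mathcal S$ be a finite set of places containing $S$, $2$, $\infty$, $\ell_0$ and the exceptional primes. Take it so large that $t(u)^2-4$ reduces to a separable quartic modulo every prime outside $\mathcal S$. At the places of $\mathcal S$ other than $\ell_0$, use the points from Case 1 of the proof of Proposition~\ref{prop:alt}; at the finite places they give unramified specializations. For all our points, $t^2-4$ is a nonzero square at the finite places and is negative at $\infty$. Specializing as in the proof of Theorem~\ref{thm:embed}, we obtain an admissible $A_n$-extension $L$, belonging to a value $t_0=t(u_0)$.

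By (S2) and Lemma~\ref{lem:spec}, a prime outside $\mathcal S$ ramifies in $L$ exactly when $t_0^2-4$ has odd valuation there. Its inertia generator then consists of $(n-1)/2\equiv2\bmod4$ transpositions. Inside $\mathcal S$, only $\ell_0$ ramifies in $L$, and no prime ramifies in $\qq(\sqrt{t_0^2-4})$. Hence $D_0$ is $-\ell_0$ times the discriminant of this imaginary quadratic field, and so $D_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $L$, $D_0$ and $\ell_0$ be as above, and fix a sign $\varepsilon=\pm1$. Let $c\in H^2(A_n,\ff_2)$ be the class of $2.A_n$, and let $\gamma\in\mathrm{Br}(\qq)[2]$ be its pullback. The local invariants $\gamma_\ell\in\{\pm1\}$ are trivial at $\infty$ and at all $\ell\nmid D_0$. Thus $\prod_{\ell\mid D_0}\gamma_\ell=1$.

\emph{Step 1: The discriminants.} Choose a class $a\in(\zz/4D_0\zz)^\times$ such that
\[
\varepsilon a\equiv1\bmod 4,\qquad \Big(\frac{-\varepsilon a}{\ell}\Big)=\gamma_\ell\quad\text{for all }\ell\mid D_0 .
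\]
Since $D_0>0$ and $D_0\equiv1\bmod4$, the Jacobi symbol $(\frac a{D_0})$ equals $1$. Let $\mathcal P$ be the set of odd primes $q\notin S$ with $(\frac q{D_0})=(\frac{D_0}q)=1$. We consider the discriminants
\[
D=\varepsilon eD_0,\qquad e>1 \text{ a product of distinct primes of }\mathcal P,\qquad e\equiv a\bmod 4D_0 .
\]
To count them, set aside one prime of $\mathcal P$ in each class modulo $4D_0$ of Jacobi symbol $1$. By Landau's method (see \cite{Serre76}), there are $\gg X/\sqrt{\log X}$ squarefree integers up to $X$ composed of the remaining primes of $\mathcal P$. Each of these is moved into the class $a$ on multiplication by one of the primes set aside. So there are $\gg X/\sqrt{\log X}$ values $D$ with $|D|\le X$, and all of them are coprime to the primes in $S$.

For each such $D$ we have
\begin{equation}\label{eq:brauer}
\gamma=(D_0,D)\qquad\text{in }\mathrm{Br}(\qq).
\end{equation}
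Indeed, $(D_0,D)=(D_0,-\varepsilon e)$ has invariant $\gamma_\ell$ at each $\ell\mid D_0$. It is trivial at the other odd primes by the definition of $\mathcal P$. It is trivial at $2$ because $D_0\equiv1\bmod4$ and $e$ is odd, and at $\infty$ because $D_0>0$.

\emph{Step 2: The embedding problem.} The field $L(\sqrt{D_0},\sqrt D)$ has Galois group $\Gamma_0=A_n\times\ff_2\times\ff_2$. Let $x,y:\Gamma_0\to\ff_2$ be the characters belonging to $\sqrt{D_0}$ and $\sqrt D$. Let $\Gamma$ be the central extension of $\Gamma_0$ with class $c+x\cup y$. By \eqref{eq:brauer} and Proposition~\ref{prop:central}, there is a lift $\rho:G_\qq\to\Gamma$ unramified at all finite primes not dividing $D$. If $D>0$, then complex conjugation maps into the kernel of $\Gamma\to\Gamma_0$. After twisting $\rho$ by the character of $\qq(\sqrt{-\ell_0})$ if necessary, it maps to $1$.

Let $\ell\mid D$, and let $I\le\Gamma_0$ be an inertia group at $\ell$. It has order $2$, and $y|_I\neq0$. If $\ell\mid D_0$, then both $c$ and $x\cup y$ restrict to the nonzero element of $H^2(I,\ff_2)$. If $\ell\mid e$, then both restrict to zero. In either case the preimage of $I$ in $\Gamma$ is $C_2\times C_2$. As $\ell$ is odd, the inertia group of $\rho$ at $\ell$ is tame, hence cyclic. So it has order $2$ and meets $\ker y$ trivially.

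\emph{Step 3: Conclusion.} Let $K=\qq(\sqrt D)$. By Step 2, the restriction of $\rho$ to $G_K$ is everywhere unramified. Its image lies in the preimage of $\ker y=A_n\times\ff_2$. Since $x\cup y$ vanishes on $\ker y$, this preimage is $2.A_n\times C_2$. Projecting to the first factor, we obtain an everywhere unramified homomorphism $G_K\to2.A_n$ which maps onto $A_n$. It is surjective, because $2.A_n$ is nonsplit.
\end{proof}

\appendix
\section{Remarks on the degrees $n\equiv 2,3 \bmod 4$}

The polynomials $f_b(t,X)$ make sense for every odd $m$, but our argument does not cover $m\equiv1\bmod4$.

Suppose that $k=1$, so that $n\equiv 2\bmod 4$. The odd inertia generators are then those at $-2$ and $v$. Conditions 1) and 2) for a good family can be obtained as before, with $-2$ in place of $2$. However, the discriminant of the degenerate member $f_1$ is now constant up to squares. This member no longer provides an arbitrary class $d$ at the primes above $2$.

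Suppose that $k=2$, so that $n\equiv3\bmod4$. Then all four inertia generators are odd, and the curve on which $\Delta$ becomes $d$ times a square has genus $1$. There is thus no substitution $t(u)$ as above.

Sections~\ref{sec:emb} and 3.4 use little about $T$ beyond the existence of good families. Constructing such families for a further degree $n\neq6$ would add $A_n$ to the list $\mathcal T$.

\end{document}
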